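\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\rR}{\mathrm R}
\newcommand{\RHom}{\mathrm R\mathcal Hom}
\newcommand{\dimtot}{\operatorname{dimtot}}

\begin{document}

\title[Generic constancy of characteristic cycles]{A local proof of the generic constancy of singular supports and characteristic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F20; Secondary 14C25}
\keywords{Relative singular support, relative characteristic cycle, local acyclicity}

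\begin{abstract}
Hu and Yang proved that an \'etale sheaf on a smooth fibration has a relative singular support over a dense open subset of the base, and that the singular supports and characteristic cycles of its fibers are generically constant. We give a short proof which is local on the total space. In \'etale coordinates, the relative singular support is the non-acyclicity locus of a single map, the universal linear function. Each multiplicity of the characteristic cycle is then detected by a single test function. The base may be any Noetherian scheme on which the characteristic of the coefficients is invertible.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
The singularities of a holonomic $\mathcal D$-module on a complex manifold are recorded in the cotangent bundle by a conical subset and by a cycle supported on it. Both invariants have \'etale counterparts. Fix a finite field $\Lambda$ of characteristic $\ell$, and let $\cF$ be a constructible complex of $\Lambda$-modules on a smooth variety $X$ over a field of characteristic different from $\ell$. Beilinson's singular support $SS(\cF)\subseteq\bT^*X$ governs the local acyclicity of maps with respect to $\cF$ \cite{Be}. Over a perfect field, Saito's characteristic cycle $CC(\cF)$ computes the total dimension of vanishing cycles at isolated characteristic points \cite{Sa}.

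\subsection{}
Now let $S$ be a Noetherian $\bZ[1/\ell]$-scheme, $f:X\to S$ a smooth morphism of finite type and $\cF\in D^b_c(X,\Lambda)$. For relative curves, the variation of these invariants along $S$ is described by the semi-continuity theorem of Deligne and Laumon \cite{La}. Hu and Yang showed that semi-continuity fails in higher relative dimension, but that generic constancy survives \cite{HY}. To this end they introduced the relative singular support $SS(\cF,X/S)\subseteq \bT^*(X/S)$, recalled in \ref{defss}. The three statements below contain their main results \cite[Theorems 1.6, 1.7 and 1.8]{HY}.

\begin{theorem}[Theorem \ref{exist}]\label{A}
The relative singular support $SS(\cF,X/S)$ exists if and only if $f$ is universally locally acyclic with respect to $\cF$. In particular, it exists over a dense open subset of $S$.
\end{theorem}

\begin{theorem}[Theorem \ref{fibers}]\label{B}
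Over a dense open subset of $S$, the reduced scheme $SS(\cF,X/S)$ is flat over $S_{\mathrm{red}}$, and its fiber at each point $s$ has underlying set $SS(\cF|_{X_s})$.
\end{theorem}

\begin{theorem}[Theorem \ref{cc}]\label{C}
There are a dominant quasi-finite morphism $S'\to S$ and a cycle $B=\sum m_\alpha[B_\alpha]$ on $\bT^*(X_{S'}/S')$, with $m_\alpha\in\bZ$ and $B_\alpha$ flat and equidimensional over $S'$, such that $B_{\bar s}=CC(\cF|_{X_{\bar s}})$ for every algebraic geometric point $\bar s$ of $S'$.
\end{theorem}

In \cite{HY}, Theorems \ref{B} and \ref{C} are proved for excellent $S$. The method used there gives the equivalence in Theorem \ref{A} for projective $X$; see \cite[Remark 2.8]{Ta}.

\subsection{}
Here is the argument. \'Etale coordinates $t_1,\dots,t_n$ on $X$ define a map
\[
L:\bT^*(X/S)\to\bA^1_S\times_S\bA^n_S,\qquad \Big(x,\sum\xi_i\,dt_i\Big)\mapsto\Big(\sum\xi_it_i(x),\ \xi\Big).
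\]
We show that $SS(\cF,X/S)$ is the locus where $L$ is not universally locally acyclic. The point is that the graph of a map to $X$ is cut out by $n$ equations, and these can be replaced by their universal linear combination. This gives Theorem \ref{A}. Theorem \ref{B} follows because the non-acyclicity locus of any one morphism commutes generically with passage to fibers (Proposition \ref{locus}). For Theorem \ref{C}, we choose on the geometric generic fiber, for each component of the singular support, a function whose differential meets that component in one point and misses the others. We spread out these finitely many functions and apply the Milnor formula.

\subsection{}
The proof in \cite{HY} reduces to projective space and carries Beilinson's theory over to the base $S$. It uses Radon and Legendre transforms, compatibility with closed immersions, a relative form of Beilinson's dimension estimate, generic radiciality after a Veronese embedding, the ramification divisor of the Radon transform, and the universal family of pencils. None of these steps is needed here.

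Besides the standard formalism and Deligne's finiteness theorems, Theorems \ref{A} and \ref{B} use one external result: the duality criterion for local acyclicity of Lu and Zheng, which includes a theorem of Gabber (Theorem \ref{LZ}). It is a general statement about one morphism, involving neither cotangent bundles nor generic behavior. It is our only input on \'etale sheaves that is not also an input of \cite{HY}. Beilinson's dimension theorem over a field, and Saito's Milnor formula and continuity theorem, enter only in Theorem \ref{C}. No result of \cite{HY} is used.

\subsection{}
Several ideas are borrowed. Lemma \ref{cayley} is the classical Cayley trick, which is also the geometry behind Radon inversion \cite{Br}. The two cases in the proof of Proposition \ref{key} are a local version of those in \cite[3.5]{Be}; the global argument has been adapted to other settings in \cite{AS,Ba,Sa2}. The preprint \cite{Mix}, of which I have seen only an excerpt, uses the same reduction to hypersurfaces as Lemma \ref{cayley}. It does so for $\cF$-transversality and the absolute singular support in the Frobenius--Witt cotangent bundle, and I claim no priority for this device. That the duality criterion makes local acyclicity spread out is known, cf.\ \cite{HS}; Proposition \ref{locus} also spreads out its failure. Finally, deducing the constancy of multiplicities from Saito's continuity theorem is the idea of Hu and Yang.

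\subsection{}
Section 2 fixes notation and states the general results that we quote. Section 3 proves two facts on local acyclicity. Section 4 introduces the candidate for the relative singular support. Theorems \ref{A} and \ref{B} are proved in Section 5, and Theorem \ref{C} in Section 6.

\section{Notation and conventions}

\subsection{}
Schemes are Noetherian and over $\bZ[1/\ell]$. To \emph{shrink} $S$ is to replace it by a dense open subscheme. Geometric points are spectra of algebraically closed fields. A geometric point is \emph{algebraic} if its field is algebraic over the residue field of its image. Base change is denoted by a subscript, and $\cG|_{W'}$ denotes the pull-back of a complex $\cG$ on $W$ to a $W$-scheme $W'$.

\subsection{}
Let $\phi:W\to Y$ be of finite type and $\cG\in D^b_c(W,\Lambda)$. We say that $\cG$ is \emph{ULA over $Y$} if $\phi$ is universally locally acyclic with respect to $\cG$ \cite[2.12]{De}. We write $E_\phi(\cG)$ for the complement of the largest open subset of $W$ on which this holds. We use the following standard consequences of the definition and of smooth and proper base change (cf.\ \cite[\S2 and Appendice]{De}).
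\begin{itemize}
\item[(U1)] Being ULA is stable under base change, \'etale local on $W$ and $Y$, and insensitive to nilpotents. The ULA complexes form a triangulated subcategory.
\item[(U2)] If $\cG$ is ULA over $Y$, and $W'\to W$ and $Y\to Y'$ are smooth, then $\cG|_{W'}$ is ULA over $Y'$.
\item[(U3)] If $\cG$ is ULA over $Y$ and $\pi:W\to W'$ is a proper $Y$-morphism, then $\rR\pi_*\cG$ is ULA over $Y$. The converse holds if $\pi$ is a closed immersion.
\end{itemize}

\subsection{}
We use Deligne's generic theorems in the following form. All schemes in them are of finite type over $S$, and all given complexes are in $D^b_c$.
\begin{itemize}
\item[(D1)] A given complex is ULA over $S$ after shrinking $S$ \cite[2.13]{De}.
\item[(D2)] Given a separated $S$-morphism $a$ and complexes $\cG,\cG'$, each of $\rR a_*\cG$, $a^!\cG$ and $\RHom(\cG',\cG)$ lies in $D^b_c$ and commutes with every base change on $S$, after shrinking $S$.
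\end{itemize}
For $\rR a_*$, (D2) is \cite[1.9]{De}. The case of $a^!$ follows by factoring $a$ locally into a closed immersion and a smooth map. The case of $\RHom$ follows by d\'evissage from $\RHom(j_!\cL,\cG)=\rR j_*(\cL^\vee\otimes j^!\cG)$, for $j$ an immersion and $\cL$ locally constant.

\begin{theorem}[Gabber; Lu--Zheng]\label{LZ}
Let $\phi:W\to Y$ be separated and of finite type, $p_1,p_2:W\times_YW\to W$ the projections, and $\cG\in D^b_c(W,\Lambda)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is locally acyclic with respect to $\cG$;
\item[(ii)] $\cG$ is ULA over $Y$;
\item[(iii)] the canonical map
\begin{equation}\label{kunneth}
p_1^*\RHom(\cG,\phi^!\Lambda)\otimes p_2^*\cG\longrightarrow\RHom(p_1^*\cG,p_2^!\cG)
\end{equation}
is an isomorphism.
\end{itemize}
\end{theorem}

See \cite[Corollary 6.6]{LZ1} and \cite[Proposition 2.5, Lemma 2.14, Theorem 2.16]{LZ2}; the statement appears in this form in \cite[Lemma 2.2]{BXY}. Since (i) and (ii) are local, their equivalence does not require separatedness.

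\section{Hyperplane sections and non-acyclicity loci}

\begin{lemma}\label{cayley}
Let $M$ be of finite type over $Y$ and $\cG\in D^b_c(M,\Lambda)$. Let $a_1,\dots,a_n$ be functions on $M$ with zero scheme $Z$, and let $H\subseteq\bP^{n-1}_M$ be defined by $\sum\xi_ia_i=0$. If $\cG$ and $\cG|_H$ are ULA over $Y$, then so is $\cG|_Z$.
\end{lemma}

\begin{proof}
If $n=0$, then $Z=M$. Assume $n\geq1$. Let $\pi:\bP^{n-1}_M\to M$ be the projection, and let $j:\bP^{n-1}_M-H\to\bP^{n-1}_M$ and $v:M-Z\to M$ be the inclusions. Both $\pi^*\cG$ and its restriction to $H$ are ULA over $Y$. Hence so is $j_!j^*\pi^*\cG$, and so is its direct image under $\pi$. Now $\bP^{n-1}_M-H$ is an $\bA^{n-1}$-bundle over $M-Z$, so the trace map gives
\[
\rR\pi_*j_!j^*\pi^*\cG\simeq v_!v^*\cG(1-n)[2-2n].
\]
Thus $v_!v^*\cG$ is ULA over $Y$. So is the cone of $v_!v^*\cG\to\cG$, which is the direct image of $\cG|_Z$.
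\end{proof}

\begin{proposition}\label{locus}
Let $\phi:W\to Y$ be a separated morphism of $S$-schemes of finite type and $\cG\in D^b_c(W,\Lambda)$. After shrinking $S$, we have
\[
E_\phi(\cG)_s=E_{\phi_s}(\cG|_{W_s})
\]
for every morphism $s\to S$ from the spectrum of a field.
\end{proposition}

\begin{proof}
We may assume that $S$ is integral. We may also replace $S$ by an integral \'etale $S$-scheme $S'$. Indeed, a field-valued point of the open image of $S'$ lifts to $S'$ after a finite separable extension, and both sides commute with \'etale base change by (U1).

Let $\cK$ be a cone of \eqref{kunneth}. By (D2), we may assume that $\cK$ is constructible and that its formation commutes with base change on $S$. Let $\Sigma\subseteq W\times_YW$ be the constructible set where its stalks are non-zero. By Theorem \ref{LZ}, for an open subset $V\subseteq W$,
\begin{equation}\label{test}
\cG|_V\text{ is ULA over }Y\iff (V\times_YV)\cap\Sigma=\emptyset.
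\end{equation}
The same holds for open subsets of $W_s$, with $Y_s$ and $\Sigma_s$ in place of $Y$ and $\Sigma$.

Over a separable closure of the function field of $S$, the set $\Sigma$ is a finite union of geometrically irreducible locally closed subsets. After replacing $S$ as above, we may therefore write $\Sigma$ as a finite union of subschemes $\Sigma_j$ with non-empty geometrically irreducible fibers over $S$ \cite[9.7.7]{EGA}. For $i=1,2$, let $A^i_j$ be the closure of $p_i(\Sigma_j)$ in $W$. After shrinking $S$, all the maps $(\Sigma_j)_s\to(A_j^i)_s$ are dominant \cite[9.6.1]{EGA}. Put $A=\bigcup_j(A^1_j\cap A^2_j)$. It suffices to prove
\[
E_\phi(\cG)_s\subseteq A_s\subseteq E_{\phi_s}(\cG|_{W_s})\subseteq E_\phi(\cG)_s.
\]

A point outside $A$ has an open neighborhood $V$ which, for each $j$, misses $A^1_j$ or $A_j^2$. Then $V\times_YV$ misses $\Sigma$, and \eqref{test} gives the first inclusion.

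For the second, take $V=W_s-E_{\phi_s}(\cG|_{W_s})$. By \eqref{test}, $p_1^{-1}V$ and $p_2^{-1}V$ cut out disjoint open subsets of the irreducible space $(\Sigma_j)_s$. One of them is empty, so $V$ misses $(A_j^1)_s$ or $(A_j^2)_s$. As this holds for each $j$, the set $V$ misses $A_s$.

The third inclusion is the stability of ULA complexes under base change.
\end{proof}

\section{Relative singular supports}

From now on, $f:X\to S$ is smooth of finite type and $\cF\in D^b_c(X,\Lambda)$.

\subsection{}\label{defss}
We recall the definitions of \cite[\S4]{HY}, which over a field are those of \cite{Be}. A \emph{test pair} is a diagram $X\xleftarrow{h}U\xrightarrow{g}Y$ of smooth $S$-schemes of finite type. Let $C\subseteq\bT^*(X/S)$ be closed and conical, that is, stable under $\mathbb G_m$. The pair is \emph{$C$-transversal} if, for every geometric point $u$ of $U$ and all $\mu\in C_{h(u)}$ and $\nu\in\bT^*_{g(u)}(Y/S)$,
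\begin{equation}\label{trans}
dh_u(\mu)=dg_u(\nu)\quad\Longrightarrow\quad\mu=0\ \text{ and }\ \nu=0.
\end{equation}
In the terminology of \cite{HY}, the case $\nu=0$ says that $h$ is $C$-transversal, and the case $\nu\ne0$ says that $g$ is $h^\circ C$-transversal.

The complex $\cF$ is \emph{micro-supported} on $C$ if $g$ is locally acyclic with respect to $h^*\cF$ for every $C$-transversal test pair. By Theorem \ref{LZ}, it is equivalent to ask that $h^*\cF$ be ULA over $Y$. The smallest such $C$, if there is one, is $SS(\cF,X/S)$. When $S$ is the spectrum of a field, it is written $SS(\cF)$.

\subsection{}\label{coord}
Suppose that $t=(t_1,\dots,t_n):X\to\bA^n_S$ is \'etale. Identify $T=\bT^*(X/S)$ with $X\times_S\bA^n_S$, letting $(x,\xi)$ stand for the covector $\sum\xi_idt_i$ at $x$. Define
\[
L:T\to\bA^1_S\times_S\bA^n_S,\qquad(x,\xi)\mapsto\Big(\sum\xi_it_i(x),\ \xi\Big),
\]
and put $C_t=E_L(\cF|_T)$. This is a closed subset of $T$, whose formation commutes with restriction to open subsets of $X$.

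\begin{lemma}\label{easy}
In the situation of \ref{coord}:
\begin{itemize}
\item[(i)] $C_t$ is conical.
\item[(ii)] $\cF$ vanishes on the open set $X_0=\{x\in X\mid(x,0)\notin C_t\}$.
\item[(iii)] If $\cF$ is micro-supported on $C$, then $C_t\subseteq C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\lambda$ be a unit on an \'etale $S$-scheme $S'$. Multiplication by $\lambda$ commutes with $L_{S'}$ and with the projection to $X$, so it preserves $(C_t)_{S'}$ by (U1). Let $(x,\xi)$ be a geometric point of $C_t$ above $s\in S$. The set of scalars $\lambda$ with $(x,\lambda\xi)\in C_t$ is Zariski closed, and it contains the infinitely many non-zero scalars that are separable algebraic over $k(s)$. Hence it contains all scalars.

(ii) Base change of $L$ to $\xi=0$ shows that the zero function $X_0\to\bA^1_S$ is locally acyclic with respect to $\cF$. At a geometric point above $s\in S$, its Milnor fiber over the generic point of $\bA^1_s$ is empty. So the stalk of $\cF$ is zero.

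(iii) It suffices to show that the test pair $X\leftarrow T-C\xrightarrow{L}\bA^1_S\times_S\bA^n_S$ is $C$-transversal. Let $\tau$ be the coordinate on $\bA^1_S$ and $\nu=c\,d\tau+\sum b_id\xi_i$. At a geometric point $(x,\xi)$ of $T-C$,
\[
dL(\nu)=c\sum\xi_idt_i+\sum(ct_i(x)+b_i)\,d\xi_i.
\]
If this is the pull-back of $\mu\in C_x$, then $\mu=c\xi$ and $b_i=-ct_i(x)$. Since $C$ is conical and $\xi\notin C_x$, we get $c=0$. Hence $\mu=0$ and $\nu=0$.
\end{proof}

\section{Existence of relative singular supports}

\begin{proposition}\label{key}
In the situation of \ref{coord}, if $\cF$ is ULA over $S$, then $\cF$ is micro-supported on $C_t$.
\end{proposition}

\begin{proof}
Let $X\xleftarrow{h}U\xrightarrow{g}Y$ be a $C_t$-transversal test pair. On $h^{-1}(X_0)$, the complex $h^*\cF$ vanishes by Lemma \ref{easy}(ii). At all other points, \eqref{trans} with $\mu=0$ shows that $dg$ is injective, so that $g$ is smooth. We may thus assume that $g$ is smooth.

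On $U\times_SX$, consider the functions
\[
a_j(u,x)=t_j(x)-t_j(h(u)),\qquad 1\leq j\leq n.
\]
Their zero scheme $Z'=U\times_{\bA^n_S}X$ is \'etale over $U$, so the graph $Z$ of $h$ is open in $Z'$. Let $M$ be the complement in $U\times_SX$ of the closed set $Z'-Z$. In $M$, the zero scheme of the $a_j$ is $Z\simeq U$.

Let $\cG$ be the pull-back of $\cF$ by the second projection $M\to X$; then $\cG|_Z=h^*\cF$. By base change, $\cF|_{Y\times_SX}$ is ULA over $Y$. Since $M\to Y\times_SX$ is smooth, $\cG$ is ULA over $Y$. By Lemma \ref{cayley}, it remains to show that $\cG|_H$ is ULA over $Y$, where
\[
H=\Big\{(u,x,[\xi])\in\bP^{n-1}_M\ \Big|\ \sum\xi_jt_j(x)=\sum\xi_jt_j(h(u))\Big\}.
\]
We check this near a geometric point $z=(u,x,[\xi])$ of $H$. Choose $i$ with $\xi_i\neq0$, and identify the corresponding chart of $\bP^{n-1}_S$ with $\Xi=\{\xi_i=1\}\subseteq\bA^n_S$.

\emph{Case 1: $(x,\xi)\notin C_t$.} Near $z$, the projection $H\to U\times_S\Xi$ is the base change of $L$ by
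\[
U\times_S\Xi\to\bA^1_S\times_S\bA^n_S,\qquad (u,\xi)\mapsto\Big(\sum\xi_jt_j(h(u)),\ \xi\Big).
\]
By the definition of $C_t$, the complex $\cG|_H$ is ULA over $U\times_S\Xi$ near $z$. Since $U\times_S\Xi$ is smooth over $Y$, we conclude by (U2).

\emph{Case 2: $(x,\xi)\in C_t$.} By (U2), it suffices to show that $H\to Y\times_SX$ is smooth at $z$. The scheme $M\times_S\Xi$ is smooth over $Y\times_SX$, and $H$ is defined in it by the single equation $\sum\xi_ja_j=0$. The differential at $z$ of this equation, relative to $Y\times_SX$, has the two components
\[
-dh_u\Big(\sum_j\xi_jdt_j\Big)\bmod\operatorname{im}(dg_u)
\qquad\text{and}\qquad
\sum_{j\neq i}a_j(u,x)\,d\xi_j.
\]
Suppose that the second vanishes. Then $a_j(u,x)=0$ for $j\neq i$, and also for $j=i$ because $z$ lies on $H$. Thus $x=h(u)$, and $\sum\xi_jdt_j$ is a non-zero element of $(C_t)_{h(u)}$. By \eqref{trans}, the first component is non-zero. So the differential does not vanish, and the Jacobian criterion applies.
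\end{proof}

\begin{theorem}\label{exist}
The relative singular support $SS(\cF,X/S)$ exists if and only if $\cF$ is ULA over $S$. In that case it coincides with $C_t$ over every open subset of $X$ with \'etale coordinates $t$. In particular, it exists after shrinking $S$.
\end{theorem}

\begin{proof}
The test pair $X\xleftarrow{\mathrm{id}}X\to S$ is $C$-transversal for every $C$, so the condition is necessary.

Assume that $\cF$ is ULA over $S$. On an open subset with coordinates $t$, the set $C_t$ is the relative singular support, by Proposition \ref{key} and Lemma \ref{easy}(iii). Applying this on the intersection of two charts, we see that the sets $C_t$ glue to a closed conical subset $C\subseteq\bT^*(X/S)$. Being micro-supported on a given subset is Zariski local on $X$, because local acyclicity is local on $U$. Hence $C=SS(\cF,X/S)$. The last assertion follows from (D1).
\end{proof}

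\begin{theorem}\label{fibers}
After shrinking $S$, the reduced scheme $SS(\cF,X/S)$ is flat over $S_{\mathrm{red}}$, and for every morphism $s\to S$ from the spectrum of a field we have an equality of sets
\[
SS(\cF,X/S)_s=SS(\cF|_{X_s}).
\]
\end{theorem}

\begin{proof}
By (D1), we may assume that $\cF$ is ULA over $S$. Cover $X$ by finitely many affine open subsets with \'etale coordinates. On each of them, Theorem \ref{exist}, applied over $S$ and over $s$, identifies the two sides with $E_L(\cF|_T)_s$ and $E_{L_s}(\cF|_{T_s})$. These agree after shrinking $S$, by Proposition \ref{locus}. Flatness is obtained by shrinking once more \cite[6.9.1]{EGA}.
\end{proof}

\section{Generic constancy of characteristic cycles}

\subsection{}\label{milnor}
We first recall how the characteristic cycle is defined. Suppose that $S$ is the spectrum of an algebraically closed field and that $X$ has pure dimension $n$. Every irreducible component of $SS(\cF)$ has dimension $n$ \cite[Theorem 1.3]{Be}. By \cite[Theorems 5.9 and 5.18]{Sa}, $CC(\cF)$ is a $\bZ$-linear combination of these components satisfying the following Milnor formula. Let $g:V\to\bA^1$ be a function on an open subset of $X$, viewed also through its differential $dg:V\to\bT^*X$. If $x\in V$ is a closed point with $(dg)^{-1}(SS(\cF))\subseteq\{x\}$, then
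\begin{equation}\label{eqmilnor}
-\dimtot\rR\Phi_x(\cF,g)=(CC(\cF),dg)_{\bT^*V,x}.
\end{equation}
Here $\rR\Phi_x$ is the stalk of the vanishing cycles complex, and $\dimtot$ is the alternating sum of dimension plus Swan conductor over its cohomology groups. The Swan conductor is zero in characteristic $0$. The right side is the intersection multiplicity at $dg(x)$.

We return to an arbitrary base $S$. We need Saito's continuity theorem only along a section.

\begin{proposition}[{\cite[Proposition 2.16]{Sa}}]\label{cont}
Let $V$ be separated and of finite type over $S$, with a section $\sigma:S\to V$ and a function $g:V\to\bA^1_S$. Let $\cG\in D^b_c(V,\Lambda)$ be ULA over $S$, and assume that $E_g(\cG)\subseteq\sigma(S)$. Then
\[
s\longmapsto\dimtot\rR\Phi_{\sigma(\bar s)}(\cG|_{V_{\bar s}},g_{\bar s})
\]
is locally constant on $S$, where $\bar s$ is an algebraic geometric point above $s$.
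\end{proposition}

The test functions come from a Bertini-type dimension count, valid in every characteristic.

\begin{lemma}\label{function}
Let $W$ be smooth of pure dimension $n$ over an algebraically closed field $k$. Let $C\subseteq\bT^*W$ be closed of dimension at most $n$, and let $\omega\in\bT^*W$ be a closed point above $x\in W$. There is a function $g$ on an affine open neighborhood of $x$ such that $dg(x)=\omega$ and $(dg)^{-1}(C)\subseteq\{x\}$.
\end{lemma}

\begin{proof}
Replacing $W$ by a neighborhood of $x$, choose \'etale coordinates $t_1,\dots,t_n$ whose only common zero is $x$. Write $\omega=\sum\xi_idt_i$. Let $P$ be the affine space of polynomials
\[
g=\sum\xi_it_i+(\text{terms of degrees $2$ and $3$ in }t_1,\dots,t_n).
\]
All of them satisfy $dg(x)=\omega$. Let $y\neq x$ be a closed point, and choose $j$ with $t_j(y)\neq0$. The polynomial $t_j^2(t_i-t_i(y))$ has differential $t_j(y)^2dt_i$ at $y$. So the affine map $P\to\bT^*_yW$, $g\mapsto dg(y)$, is surjective, with fibers of dimension $\dim P-n$. It follows that
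\[
I=\{(g,y)\in P\times(W-\{x\})\mid dg(y)\in C\}
\]
has dimension at most $\dim P$. Hence the fiber of $I$ over a general $g\in P(k)$ is finite. Take an affine neighborhood of $x$ that avoids this finite set.
\end{proof}

\begin{theorem}\label{cc}
There are a dominant quasi-finite morphism $S'\to S$, integers $m_\alpha$, and finitely many closed subschemes $B_\alpha\subseteq\bT^*(X_{S'}/S')$, flat and equidimensional over $S'$, such that
\[
CC(\cF|_{X_{\bar s}})=\sum_\alpha m_\alpha[(B_\alpha)_{\bar s}]
\]
for every algebraic geometric point $\bar s$ of $S'$.
\end{theorem}

\begin{proof}
The conclusion persists under further dominant quasi-finite base change. We may therefore treat separately the irreducible components of $S$, and the open and closed parts of $X$ of each relative dimension. So assume that $S$ is affine and integral and that $f$ has pure relative dimension $n$. Let $\bar\eta$ be an algebraic geometric generic point of $S$.

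\emph{Step 1: test functions over $\bar\eta$.} Let $\Gamma_\alpha$ be the irreducible components of $SS(\cF|_{X_{\bar\eta}})$, with their reduced structure. They have dimension $n$. Choose a smooth closed point $\omega_\alpha$ of $\Gamma_\alpha$ lying on no other component, and let $x_\alpha\in X_{\bar\eta}$ be its image. Lemma \ref{function} gives a function on an affine neighborhood of $x_\alpha$ whose differential meets $SS(\cF|_{X_{\bar\eta}})$ exactly at $\omega_\alpha$.

\emph{Step 2: spreading out.} The scheme $\bar\eta$ is a filtered limit of integral affine schemes that are dominant and quasi-finite over $S$. Replacing $S$ by one of them, we may assume that the data of Step 1 come from closed subschemes $B_\alpha\subseteq\bT^*(X/S)$, affine open subsets $V_\alpha\subseteq X$, sections $\sigma_\alpha:S\to V_\alpha$ and functions $g_\alpha:V_\alpha\to\bA^1_S$ \cite[\S8]{EGA}. The following conditions hold over $\bar\eta$, and hence after shrinking $S$ \cite[6.9.1, \S\S8--9]{EGA}:
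\begin{itemize}
\item[(a)] $B_\alpha$ is flat over $S$ with geometrically integral fibers of dimension $n$, and it is smooth over $S$ along $dg_\alpha(\sigma_\alpha(S))$;
\item[(b)] the scheme $(dg_\alpha)^{-1}(B_\alpha)$ has underlying set $\sigma_\alpha(S)$ and is finite and flat over $S$, of some degree $e_\alpha\geq1$;
\item[(c)] $(dg_\alpha)^{-1}(B_\beta)=\emptyset$ for $\beta\neq\alpha$.
\end{itemize}
Shrink $S$ so that Theorem \ref{fibers} holds; in particular $\cF$ is ULA over $S$. The closed sets $SS(\cF,X/S)$ and $\bigcup B_\alpha$ have the same fiber over $\bar\eta$. After a last shrinking, they are equal.

\emph{Step 3: the multiplicities.} Let $\bar s$ be an algebraic geometric point of $S$. By Theorem \ref{fibers} and (a), the irreducible components of $SS(\cF|_{X_{\bar s}})$ are the $(B_\alpha)_{\bar s}$. They are distinct by (b) and (c). Write
\[
CC(\cF|_{X_{\bar s}})=\sum_\alpha m_\alpha(\bar s)[(B_\alpha)_{\bar s}],\qquad m_\alpha(\bar s)\in\bZ.
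\]
The section $(dg_\alpha)_{\bar s}$ meets only the component $(B_\alpha)_{\bar s}$, and meets it in a single point. Both are smooth at that point, so their intersection multiplicity is the length $e_\alpha$ of their intersection \cite[Proposition 7.1]{Fu}. Thus \eqref{eqmilnor} reads
\[
e_\alpha\,m_\alpha(\bar s)=-\dimtot\rR\Phi_{\sigma_\alpha(\bar s)}\big(\cF|_{X_{\bar s}},(g_\alpha)_{\bar s}\big).
\]
Outside $\sigma_\alpha(S)$, the section $dg_\alpha$ avoids $SS(\cF,X/S)$. So the test pair $X\leftarrow V_\alpha-\sigma_\alpha(S)\to\bA^1_S$ is $SS(\cF,X/S)$-transversal, and $E_{g_\alpha}(\cF|_{V_\alpha})\subseteq\sigma_\alpha(S)$. By Proposition \ref{cont} and the connectedness of $S$, the right side is independent of $\bar s$. Since $e_\alpha\geq1$, so is $m_\alpha(\bar s)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Abbes and T. Saito, \emph{Holonomic \'etale sheaves are constructible}, arXiv:2410.04677.

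\bibitem{BXY} K. Bao, J. Xiong and E. Yang, \emph{Characteristic cycles and non-acyclicity classes for constructible \'etale sheaves}, arXiv:2610.25732.

\bibitem{Ba} O. Barrett, \emph{The singular support of an $\ell$-adic sheaf}, arXiv:2309.02587.

\bibitem{Be} A. Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. (N.S.) \textbf{22} (2016), 1797--1819.

\bibitem{Br} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem{De} P. Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, with an appendix by L. Illusie, in SGA $4\frac12$, Lecture Notes in Math. \textbf{569}, Springer, 1977.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES \textbf{20}, \textbf{24}, \textbf{28}, \textbf{32} (1964--1967).

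\bibitem{HS} D. Hansen and P. Scholze, \emph{Relative perversity}, arXiv:2109.06766.

\bibitem{HY} H. Hu and E. Yang, \emph{Relative singular support and the semi-continuity of characteristic cycles for \'etale sheaves}, arXiv:1702.06752.

\bibitem{La} G. Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P. Deligne)}, Ast\'erisque \textbf{82--83} (1981), 173--219.

\bibitem{LZ1} Q. Lu and W. Zheng, \emph{Duality and nearby cycles over general bases}, Duke Math. J. \textbf{168} (2019), 3135--3213.

\bibitem{LZ2} Q. Lu and W. Zheng, \emph{Categorical traces and a relative Lefschetz--Verdier formula}, Forum Math. Sigma \textbf{10} (2022), e10.

\bibitem{Sa} T. Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. \textbf{207} (2017), 597--695.

\bibitem{Sa2} T. Saito, \emph{On singular supports in mixed characteristic}, arXiv:2501.07965.

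\bibitem{Ta} D. Takeuchi, \emph{Characteristic epsilon cycles of $\ell$-adic sheaves on varieties}, arXiv:1911.02269.

\bibitem{Mix} \emph{Existence and a dimension bound for singular support in mixed characteristic}, preprint, arXiv:2612.46028.

\end{thebibliography}

\end{document}
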